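\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmmain}{Theorem \ref{th:main}}
\newtheorem*{thmlimit}{Theorem \ref{th:limit}}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\title{The edge degree--diameter problem\\ for diameter at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h_t(\Delta)-1$ be the largest number of edges of a graph with maximum degree at most $\Delta$ whose line graph has diameter at most $t$. Estimating $h_t(\Delta)$ is a problem of Erd\H{o}s and Ne\v{s}et\v{r}il. Cambie, Cames van Batenburg, de Joannis de Verclos and Kang conjectured that $h_t(\Delta)\le(1+o(1))\Delta^t$ for every $t\ge3$. This was recently disproved for $t=3$ and remained open for all $t\ge4$.

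We prove that the conjecture is false for every $t\ge4$. We also prove that $h_t(\Delta)/\Delta^t$ has a limit for every $t\ge3$, and we express this limit in terms of random walks on weighted graphs.
\end{abstract}

\section{Introduction}

The \emph{$t$-th power} of a graph is obtained by joining every two vertices at distance at most $t$. We call a graph $G$ \emph{$t$-complete} if the $t$-th power of its line graph $L(G)$ is a complete graph. Equivalently, any two edges of $G$ have ends at distance at most $t-1$. The largest number of edges of a simple $t$-complete graph with maximum degree at most $\Delta$ is denoted by $h_t(\Delta)-1$.

The problem of estimating $h_t(\Delta)$ was posed by Erd\H{o}s and Ne\v{s}et\v{r}il \cite{Erdos}. It is the edge version of the degree--diameter problem \cite{MS}. Chung et al.\ \cite{CGTT} proved that $h_2(\Delta)\le\frac54\Delta^2+1$, with equality for even $\Delta$. Cambie et al.\ \cite{CCJK} proved that $h_t(\Delta)\le\frac32\Delta^t+1$ for every $t$, and that a $t$-complete graph without a cycle of length $2t+1$ has at most $\Delta^t$ edges.

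Cambie et al.\ also made two conjectures about the leading constant. The first says that it is at least $1$. It was proved by Cames van Batenburg and Korsky \cite{CK}, who constructed bipartite $t$-complete graphs with $(1-o(1))\Delta^t$ edges. The second \cite[Conjecture 4]{CCJK} says that for $t\ne2$ and every $\varepsilon>0$ we have
\[
h_t(\Delta)\le(1+\varepsilon)\Delta^t\quad\text{for all sufficiently large }\Delta .
\]
Kumar, Mohar and Pragada \cite{KMP} disproved it for $t=3$. Using the truncated Witt graph they showed that $h_3(\Delta)\ge(\frac{253}{225}-o(1))\Delta^3$, and they left the case $t\ge4$ open. Our main theorem settles all the remaining cases.

\begin{thmmain}
For every $t\ge4$ there is $\varepsilon_t>0$ such that $h_t(\Delta)\ge(1+\varepsilon_t)\Delta^t$ for all sufficiently large $\Delta$.
\end{thmmain}

The proof goes through a relaxation of the problem. In Section \ref{sec:limit} we assign a number $\val_t(W)$ to every weighted graph $W$, and we show that the relaxation is asymptotically exact.

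\begin{thmlimit}
For every $t\ge3$ we have
\[
\lim_{\Delta\to\infty}\frac{h_t(\Delta)}{\Delta^t}=\sup_W\val_t(W).
\]
\end{thmlimit}

In Section \ref{sec:main} we construct a weighted graph with $\val_t(W)>1$ for every $t\ge4$.

\section{The limit of $h_t(\Delta)/\Delta^t$}
\label{sec:limit}

From now on $t\ge3$ is fixed and $s=t-1$. Whenever we speak about any two edges or any two vertices, they are allowed to be equal.

A \emph{weighted graph} $W$ is a finite nonempty graph without loops and isolated vertices, with a positive weight $w(x,y)$ on each edge $xy$. For nonadjacent vertices $w(x,y)=0$. We put
\[
\pi(x)=\sum_y w(x,y),\qquad K(x,y)=\frac{w(x,y)}{\pi(x)},\qquad \rho(x,y)=\frac{K^s(x,y)}{\pi(y)} ,
\]
and $\vol(W)=\sum_x\pi(x)$. Thus $K$ is the transition matrix of the random walk on $W$, and $\rho$ is symmetric. Let $M(W)$ be the largest number such that any two edges $e,e'$ have ends $x\in e$, $y\in e'$ with $\rho(x,y)\ge M(W)$. The \emph{value} of $W$ is
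\[
\val_t(W)=\tfrac12M(W)\vol(W).
\]

\begin{remark}
\label{rem:exact}
A graph is $t$-complete if and only if any two edges have ends joined by a walk of length exactly $s$.
\end{remark}

Indeed, a shorter walk can be prolonged by moving back and forth along one of the two edges.

We will use the following theorem of Cames van Batenburg and Korsky.

\begin{theorem}[{\cite[Theorem 1.1]{CK}}]
\label{th:moore}
For fixed $s$ and $d\to\infty$, the largest order of a graph with maximum degree at most $d$ and diameter at most $s$ is $(1+o(1))d^s$.
\end{theorem}

So for every $D\ge2$ we can fix a simple graph $Q=Q_D$ with maximum degree at most $D-1$, diameter at most $s$ and
\[
n=\kappa D^s\text{ vertices},\qquad\text{where }\kappa\to1\text{ as }D\to\infty .
\]
The closed neighborhood of any vertex $u$ of $Q$ satisfies $n\le|N[u]|D^{s-1}$. Hence
\begin{equation}
\label{eq:deg}
\kappa D\le|N[u]|\le D .
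\end{equation}

\subsection{Encoding a function of a walk}

Our first lemma replaces an arbitrary function of a walk by a sum of contributions of single edges, at the cost of extra labels on the vertices. It is a form of the perfect randomized encodings used in cryptography \cite{AIK,IK}, and the inductive step is Beaver's way of masking a product \cite{Beaver}.

\begin{lemma}
\label{lem:code}
Let $p$ be a prime, $E$ a finite nonempty set and $\chi\colon E^s\to\F_p$. There are finite vector spaces $C,Z$ over $\F_p$ with $|Z|=p|C|^{s-1}$, and maps $\varphi_1,\dots,\varphi_s\colon C\times E\times C\to Z$ and $\psi\colon Z\to\F_p$, with the following property. If $\chi(e_1,\dots,e_s)=\psi(z)$, then for all $c_0,c_s\in C$ there are $c_1,\dots,c_{s-1}\in C$ such that
\[
\sum_{k=1}^s\varphi_k(c_{k-1},e_k,c_k)=z .
\]
\end{lemma}

\begin{proof}
All spaces in this proof are finite vector spaces over $\F_p$. We first prove the following statement by induction on $s\ge1$.

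\emph{Let $E_1,\dots,E_s$ be finite nonempty sets, $Y$ a space and $\chi\colon\prod E_k\to Y$. There are spaces $C_0,\dots,C_s$ and $Z_1,\dots,Z_s$ with $C_0=C_s=0$ and $\prod|Z_k|=|Y|\prod|C_k|$, and maps $\lambda_k\colon C_{k-1}\times E_k\times C_k\to Z_k$ and $\psi\colon\prod Z_k\to Y$, such that whenever $\chi(e_1,\dots,e_s)=\psi(z_1,\dots,z_s)$, there are $c_k\in C_k$ with $\lambda_k(c_{k-1},e_k,c_k)=z_k$ for all $k$.}

For $s=1$ take $Z_1=Y$, $\lambda_1=\chi$ and the identity as $\psi$. Let $s\ge2$ and $V=\F_p^{E_1}$. Write $\chi(e_1,\dots,e_s)=\beta\alpha$, where $\alpha\in V$ is the basis vector indexed by $e_1$, and $\beta\in\Hom(V,Y)$ depends only on $e_2,\dots,e_s$. Put
\[
C_1=V\times\Hom(V,Y)\times Y,\quad Z_1=V\times Y,\quad Y'=\Hom(V,Y)\times Y .
\]
For $c_1=(a,b,y)\in C_1$ define
\begin{align*}
\lambda_1(0,e_1,c_1)&=(\alpha+a,\ b(\alpha+a)-y),\\
\chi'((c_1,e_2),e_3,\dots,e_s)&=(\beta+b,\ \beta a+y).
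\end{align*}
Apply the induction hypothesis to $\chi'$, which is a function of $s-1$ variables with values in $Y'$. This gives the remaining spaces, the maps $\lambda_2,\dots,\lambda_s$ and a map $\psi'$. The sizes are as required, because $|Z_1||Y'|=|Y||C_1|$. If $z_1=(a',y')$ and $\psi'(z_2,\dots,z_s)=(b',y'')$, we put
\[
\psi(z_1,\dots,z_s)=b'a'-y'-y''.
\]
Suppose that this equals $\beta\alpha$. Choose $a=a'-\alpha$, $b=b'-\beta$ and $y=y''-\beta a$. Then $ba'-y=b'a'-\beta\alpha-y''=y'$, so $\lambda_1$ takes the value $z_1$. Moreover $\chi'$ takes the value $(b',y'')$, so the other $c_k$ exist by induction. This proves the statement.

Now apply it with $E_k=E$ and $Y=\F_p$. Choose a space $C$ which has a decomposition $C=C_k\oplus C_k'$ for every $k$, and let
\[
Z=Z_1\oplus\dots\oplus Z_s\oplus C_1'\oplus\dots\oplus C_{s-1}'.
\]
Then $|Z|=p|C|^{s-1}$. Let the $Z_k$-coordinate of $\varphi_k(c,e,c')$ be the value of $\lambda_k$ at the $C_{k-1}$-component of $c$, at $e$ and at the $C_k$-component of $c'$. For $k<s$ let its $C_k'$-coordinate be the $C_k'$-component of $c'$. Let all its other coordinates be zero. These maps, with $\psi$ applied to the coordinates in $Z_1,\dots,Z_s$, have the required property.
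\end{proof}

\subsection{Lifting a multigraph}

Suppose that two vertices of a multigraph are joined by $p$ walks. We want to replace all vertices by large fibers so that the lifts of these $p$ walks together join all pairs from the two fibers, with almost no overlap. Lifts are a standard tool in the degree--diameter problem, see \cite{MS}.

\begin{lemma}
\label{lem:lift}
For every $\xi>0$ the following holds for all sufficiently large primes $p$. Let $B$ be a loopless multigraph with maximum degree $d\ge1$ and with edge multiplicities at most $p$. Assume that any two edges of $B$ have ends joined by at least $p$ walks of length $s$. Then there is a simple $t$-complete graph $G$ with
\[
\frac{|E(G)|}{\Delta(G)^t}\ge(1-\xi)\frac{p\,|E(B)|}{d^t}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:deg} we can fix $D$ such that $Q=Q_D$ has at least two vertices and $2|E(Q)|\ge(1-\xi)(D+2s)^t$. Let $Q^+$ be obtained from $Q$ by adding $s$ loops at each vertex. Any two vertices of $Q^+$ are joined by a trail (a walk with distinct edges) of length exactly $s$. Fix an orientation of $Q^+$. Trails may use edges in either direction.

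Consider all sequences $\gamma=(\gamma_1,\dots,\gamma_s)$ of distinct edges of $Q^+$, whether or not they form trails. Let $\Gamma$ contain exactly one sequence from each pair of mutually reverse sequences, and let $I=\Gamma\times\{0,\dots,s\}$. Every edge of $Q^+$ occurs in the same number of members of $\Gamma$. Let $\ell$ be twice this number, and put
\[
m=(s-1)|I|-s\ell+1 .
\]
We have $\ell\le2|\Gamma|\cdot s/|E(Q^+)|\le|\Gamma|$, so $m\ge1$. All these objects are independent of $p$ and $B$.

Let $E$ be the set of arcs of $B$, that is, of edges with a direction. The reverse of an arc $e$ is denoted by $\bar e$. Choose $\chi\colon E^s\to\F_p$ which takes all $p$ values on the walks of length $s$ from $i$ to $i'$, for each ordered pair $(i,i')$ joined by at least $p$ such walks. Take $C,Z,\varphi_k,\psi$ from Lemma \ref{lem:code}. Since $|Z^m|\ge p$, there is a map $\iota\colon E\to Z^m$ which takes different values on parallel arcs. For each edge $f$ of $Q^+$ let $A_f$ and $A'_f$ be $m\times I$ matrices over $\F_p$, which we choose later.

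The vertex set of $G$ is $V(B)\times V(Q)\times C\times Z^I\times Z^m$. Let $e$ be an arc of $B$ from $i$ to $i'$, and let $f$ be an edge of $Q^+$ oriented from $q$ to $q'$. We join $(i,q,c,y,\tau)$ to $(i',q',c',y',\tau')$ if
\begin{equation}
\label{eq:reg}
\begin{aligned}
y'(\gamma,k)&=y(\gamma,k-1)+\varphi_k(c,e,c'),\\
y(\gamma,k)&=y'(\gamma,k-1)+\varphi_k(c',\bar e,c)
\end{aligned}
\end{equation}
for all $\gamma\in\Gamma$ and $k$ with $\gamma_k=f$, and
\begin{equation}
\label{eq:hash}
\tau'=\tau+A_fy+A'_fy'+\iota(e).
\end{equation}

\begin{claim}
\label{cl:lift}
If $p$ is large enough in terms of $Q$ and $s$, then the matrices can be chosen so that the following holds. Two vertices of $G$ are joined by a walk of length $s$ whenever their first coordinates are joined by at least $p$ walks of length $s$ in $B$.
\end{claim}

\begin{proof}
Denote the two vertices by $(i_j,q_j,c_j,y_j,\tau_j)$, where $j\in\{0,s\}$. Take a trail from $q_0$ to $q_s$ with edges $\gamma^*=(f_1,\dots,f_s)$. After exchanging the two vertices if necessary, we have $\gamma^*\in\Gamma$. The trail gives $q_1,\dots,q_{s-1}$, and we have to find the other coordinates of the inner vertices.

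Put $z=y_s(\gamma^*,s)-y_0(\gamma^*,0)$. Choose a walk $(e_1,\dots,e_s)$ from $i_0$ to $i_s$ with $\chi(e_1,\dots,e_s)=\psi(z)$, and then choose $c_1,\dots,c_{s-1}$ by Lemma \ref{lem:code}.

Next we solve the equations \eqref{eq:reg}. Regard the $(s+1)|I|$ entries $y_j(\gamma,k)$ as nodes, and call $j$ the time of the node. Each of the $s\ell$ equations prescribes the difference of two nodes at consecutive times, and we link these two nodes. The terms of every $\gamma$ are distinct, so a node has at most one link forward and at most one link backward in time. Thus the nodes form $(s+1)|I|-s\ell$ disjoint paths, which we call chains.

Since $f_j\ne f_{j+1}$, the index $k$ is strictly monotone along a chain. Therefore a chain which runs from time $0$ to time $s$ belongs to $\gamma^*$ or to the reverse of $\gamma^*$. The reverse is not in $\Gamma$, so there is exactly one such chain, namely $y_0(\gamma^*,0),\dots,y_s(\gamma^*,s)$. Its equations are consistent with its two given ends, because $\sum\varphi_k(c_{k-1},e_k,c_k)=z$. Another $2|I|-2$ chains have exactly one given end, which determines them. There remain $m$ chains, and on each of them we can choose one entry freely. Collect these entries in a vector $a\in Z^m$.

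The equations \eqref{eq:hash} determine $\tau_1,\dots,\tau_{s-1}$ and leave one condition of the form $\Lambda a=b$. Here $b\in Z^m$ does not depend on $a$, and $\Lambda$ is an $m\times m$ matrix over $\F_p$. This matrix depends only on the trail and, linearly, on the matrices $A_f,A_f'$. It is enough to make $\Lambda$ invertible for all trails at once.

Fix a trail. Each of the $m$ free chains contains an entry of some $y_j$ with $0<j<s$. In the equation of $f_j$ the vector $y_j$ is multiplied by one of $A_{f_j},A'_{f_j}$, and this matrix occurs nowhere else along the trail. So we can obtain the identity matrix as $\Lambda$, by setting one matrix entry for each free chain to $\pm1$ and all the other entries to $0$. Hence $\det\Lambda$ is a nonzero polynomial of degree $m$ in the entries of the matrices. The product of these polynomials over all trails is nonzero, and its degree depends only on $Q$ and $s$. If $p$ exceeds this degree, then the product is nonzero at some point over $\F_p$.
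\end{proof}

Every edge of $G$ lies over an edge of $B$, so Claim \ref{cl:lift} shows that $G$ is $t$-complete. It remains to count its edges.

Given $e$, $f$ and either one of the two vertices in \eqref{eq:reg} and \eqref{eq:hash}, there are exactly $X=|C||Z|^{|I|-\ell}$ choices for the other vertex. Hence $\Delta(G)\le d(D+2s)X$. The number of vertices with given coordinates $i,q$ is
\[
|C||Z|^{|I|+m}=|C||Z|\cdot|Z|^{s(|I|-\ell)}=pX^s.
\]
An edge of $G$ with $q\ne q'$ determines $f$, and by \eqref{eq:hash} it also determines $e$. Therefore $|E(G)|\ge2|E(B)|\,|E(Q)|\,pX^{s+1}$, and the lemma follows from the choice of $D$.
\end{proof}

\subsection{Weighted graphs}

\begin{theorem}
\label{th:limit}
For every $t\ge3$ we have
\[
\lim_{\Delta\to\infty}\frac{h_t(\Delta)}{\Delta^t}=\sup_W\val_t(W).
\]
\end{theorem}

\begin{proof}
Let $G$ be a $t$-complete graph without isolated vertices and with maximum degree at most $\Delta$. Give each edge the weight $1$. By Remark \ref{rem:exact} we have $M(G)\ge\Delta^{-t}$, so $\val_t(G)\ge|E(G)|/\Delta^t$. Hence $h_t(\Delta)-1\le\Delta^t\sup_W\val_t(W)$.

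For the other direction we first show that every simple $t$-complete graph $G$ with at least one edge satisfies
\begin{equation}
\label{eq:prod}
\liminf_{\Delta\to\infty}\frac{h_t(\Delta)}{\Delta^t}\ge\frac{|E(G)|}{\Delta(G)^t}.
\end{equation}
We use a product which appears in \cite{KMP} for $t=3$ and in \cite{CK} for $G=K_2$. Let $D=\lfloor\Delta/\Delta(G)\rfloor$. On $V(G)\times V(Q_D)$ join $(x,u)$ to $(y,v)$ if $xy\in E(G)$ and $v\in N[u]$. This graph is $t$-complete by Remark \ref{rem:exact}. By \eqref{eq:deg} it has maximum degree at most $\Delta$ and at least $\kappa^2D^t|E(G)|$ edges. This proves \eqref{eq:prod}.

Now let $W$ be a weighted graph with $M=M(W)>0$. The value is a continuous function of the edge weights and does not change when they are scaled, so we may assume that they are integers. Let $d$ be a large common multiple of the numbers $\pi(x)\pi(y)$. Replace each vertex $x$ by $\pi(x)$ copies, and join each copy of $x$ to each copy of $y$ by
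\[
\frac{d\,w(x,y)}{\pi(x)\pi(y)}
\]
parallel edges. We obtain a $d$-regular multigraph $B$ with $\frac12d\vol(W)$ edges. A copy of $x$ and a copy of $y$ are joined by exactly $d^s\rho(x,y)$ walks of length $s$.

Let $p$ be the largest prime not exceeding $Md^s$. By the prime number theorem $p=(1-o(1))Md^s$ as $d\to\infty$. In particular $p\ge d$ for large $d$, because $s\ge2$. So Lemma \ref{lem:lift} applies for any fixed $\xi>0$ and all large $d$. Since $p|E(B)|/d^t$ tends to $\val_t(W)$, inequality \eqref{eq:prod} gives $\liminf h_t(\Delta)/\Delta^t\ge\val_t(W)$.
\end{proof}

\section{Lower bound for $t\ge4$}
\label{sec:main}

Cambie et al.\ \cite{CCJK} noticed that the incidence graph of a generalized polygon can gain one edge by a subdivision, which creates long odd cycles. We also add long odd cycles to an extremal bipartite graph, but we gain a constant fraction of the edges.

Here is the idea. We start with a bipartite weighted graph of value close to $1$ and attach many light paths to it. This increases the volume, and it takes some weight away from the walks between old vertices. To first order the two effects would cancel, if there were no walks with both ends on the new paths. Such walks give a net gain. The main difficulty is that the two ends of each new edge must together reach one whole side of the bipartite graph. Each vertex of a path will reach almost all of one side through the nearer end of the path, and its neighbor will reach the rest through the other end.

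\subsection{Construction}

Let $s\ge3$ and $r=\lceil s/2\rceil$. Thus $r\ge2$ and $2r-1\le s\le2r$. We choose positive numbers $\delta$, $\theta$, $\varepsilon$, $1/D$ in this order, each sufficiently small in terms of $s$ and the preceding ones. For $1\le k\le r$ put
\[
\delta_k=\delta^{8^{r-k}},\qquad\eta_k=\delta_k^3,\qquad f_k=\eta_1\cdots\eta_k,
\]
and let $f_0=1$. We take $1/\delta$ to be a multiple of $9$, and $D$ to be a multiple of $1/\delta_1$. Since $8^j\ge4+3(8^j-1)/7$ for $j\ge1$, we have
\begin{equation}
\label{eq:scale}
\delta_k\le\delta\,\eta_r\cdot\eta_{k+1}\cdots\eta_r\qquad(1\le k<r).
\end{equation}

Make $Q=Q_D$ regular of degree $D$ by adding loops, where a loop counts once in the degree. Let $P$ be the transition matrix of the simple random walk on this graph. It is symmetric. Every vertex has a loop, so all entries of $P^j$ are at least $D^{-s}=\kappa/n$ whenever $j\ge s$.

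A \emph{star} $g$ is a vertex of $Q$ with an ordering of the $D$ edges at this vertex. Let $v_i(g)$ be the other end of the $i$-th edge, and let $\bar g$ be the star with the reverse ordering. Below, $J$ always denotes a nonempty union of intervals $(\frac{i-1}D,\frac iD]\subseteq(0,1]$. We write $|J|$ for its length and $J^c$ for its complement in $(0,1]$. Let $\nu_{g,J}$ be the distribution of $v_i(g)$, where $i$ is chosen uniformly subject to $i/D\in J$. Let $T(g,J)$ be the support of $\nu_{g,J}P^{s-1}$.

\begin{lemma}
\label{lem:star}
The following statements hold.
\begin{enumerate}
\item[(a)] If $J\cup J'=(0,1]$, then $T(g,J)\cup T(g,J')=V(Q)$.
\item[(b)] If $u\in T(g,J)$, then $(\nu_{g,J}P^{s-1})(u)\ge D^{-s}/|J|$.
\item[(c)] For a uniformly random star $g$, the mean of $\nu_{g,J}$ is the uniform distribution. Moreover, if $J\subseteq J'$, then for all vertices $v,v'$
\[
\mathbb{E}\big[\nu_{g,J}(v)\,\nu_{g,J'}(v')\big]\ge\Big(1-\frac1{|J'|D}\Big)\frac{P^2(v,v')}n .
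\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex is the end of a walk of length $s$ from the center of $g$, which gives (a). One such walk whose first edge has index in $DJ$ contributes $(|J|D)^{-1}D^{-(s-1)}$, which gives (b). The first part of (c) holds because $Q$ is regular.

For the second part fix the center, and choose the indices $i$ for $J$ and $i'$ for $J'$ independently. They coincide with probability $1/q$, where $q=|J'|D$. A given pair of distinct edges receives the indices $i,i'$ with probability $(1-1/q)/(D(D-1))$. For a pair of equal edges this probability is $1/(qD)$. Both numbers are at least $(1-1/q)/D^2$. Now sum over the pairs of edges which lead to $v,v'$ and average over the center.
\end{proof}

We now define a weighted graph $W$. Its \emph{main} vertices are the elements of $V(Q)\times\{1,-1\}$, and the second coordinate is called the \emph{side}.

A \emph{block} is a pair $b=(g,\sigma)$ of a star and a sign. Let $N$ be the number of blocks. We write
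\[
-b=(g,-\sigma),\qquad \bar b=(\bar g,\sigma),\qquad T(b,J)=T(g,J)\times\{\sigma\}.
\]
For $j\ge1$ let $\nu^j_{b,J}$ be the distribution $\nu_{g,J}P^{j-1}$ placed on the side $(-1)^{s-1}\sigma$.

The other vertices of $W$ are called \emph{special}. Each block $b$ has five \emph{groups} of special vertices:
\begin{itemize}
\item group $0$ consists of $x_1(b),\dots,x_r(b)$;
\item for $i\in\{1,2\}$, group $i$ consists of one vertex $y_i(b)$;
\item for $i\in\{3,4\}$, group $i$ consists of vertices $z_i(b,b')$, one for each block $b'$.
\end{itemize}
Put $\mu(v)=1/N$ in the groups $0,1,2$ and $\mu(v)=1/N^2$ in the groups $3,4$. With the groups we associate disjoint intervals
\[
H_0=(\tfrac89,1],\quad H_1=(0,\tfrac19],\quad H_2=(\tfrac19,\tfrac29],\quad H_3=(\tfrac29,\tfrac59],\quad H_4=(\tfrac59,\tfrac89].
\]
Finally, let
\[
\begin{array}{lll}
a_j=\delta_j,&J_j=(0,1-\delta_j]&\text{for }1\le j\le r,\\[3pt]
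a_j=\dfrac{1-\delta_1-\dots-\delta_r}{r-1},&J_j=(0,\delta_{2r-j}]&\text{for }r<j\le2r-1.
\end{array}
\]
The numbers $a_j$ sum to $1$, and $a_j\ge1/(2r)$ for $j>r$. Of any two intervals $J_j$, one contains the other.

The edges of $W$ are of five types. A weight $0$ means that there is no edge, and weights given to the same pair are added.
\begin{enumerate}
\item The edge between $(u,1)$ and $(v,-1)$ has weight $P(u,v)/n$.

\item For $k<r$ the edge $x_k(b)x_{k+1}(-b)$ has weight $\varepsilon f_k/N$. The edge $x_r(b)x_r(\bar b)$ has weight $\varepsilon f_r/N$. These edges form disjoint paths with $2r$ vertices.

\item The edge from $x_1(b)$ to a main vertex $u$ has weight
\[
\frac\varepsilon N\sum_{j=1}^{2r-1}a_j\,\nu^j_{b,J_j}(u).
\]
When we count walks, we split this edge into parallel edges, one for each term, and we call $j$ the \emph{label} of the $j$-th of them.

\item The edges from $y_i(b)$ and from $z_i(b,b')$ to a main vertex $u$ have weights, respectively,
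\[
\frac{\varepsilon\theta}N\,\nu^1_{b,H_i^c}(u)\qquad\text{and}\qquad
\frac{\varepsilon\theta}{N^2}\Big(\frac34\nu^1_{b,H_i^c}(u)+\frac14\nu^1_{b',H_1\cup H_2}(u)\Big).
\]

\item Vertices $v,v'$ in different groups of one block are joined by an edge of weight $\varepsilon\theta^2N\mu(v)\mu(v')$. In addition, each $z_i(b,b')$ is joined to $y_1(b')$ and to $y_2(b')$ by edges of weight $\varepsilon\theta^2/N^2$.
\end{enumerate}
The gain will come from the paths. The groups $1,\dots,4$ serve only to bring the special vertices close to each other.

Let us estimate the degrees. By Lemma \ref{lem:star}(c), every main vertex $u$ has
\[
\pi(u)=\frac Sn,\qquad\text{where }S=1+\frac{\varepsilon(1+4\theta)}2\le1+\varepsilon .
\]
The edges of type 5 at a special vertex $v$ have total weight at most $(r+6)\varepsilon\theta^2\mu(v)$, and
\[
\pi(x_k(b))=\frac\varepsilon N\,(f_{k-1}+f_k+4\theta^2).
\]
Hence $\pi(v)\le2\varepsilon\mu(v)$ for every special vertex $v$, and
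\begin{equation}
\label{eq:vol}
\vol(W)=2S+\varepsilon U,\qquad\text{where }0<U\le2(r+4).
\end{equation}

A step from $x_k(b)$ goes \emph{down} if it leads to $x_{k-1}(-b)$ or, for $k=1$, to a main vertex. It goes \emph{up} if it leads to $x_{k+1}(-b)$ or, for $k=r$, to $x_r(\bar b)$. The probabilities of these steps do not depend on $b$. Since $\theta$ is small, they satisfy
\begin{equation}
\label{eq:step}
\Pr(\text{down})\ge1-2\eta_k,\qquad\tfrac12\eta_k\le\Pr(\text{up})\le\eta_k .
\end{equation}
In particular, the walk from $x_k(b)$ makes $k$ consecutive steps down with probability at least $1-4\eta_k\ge\frac12$.

\subsection{The value of the construction}

\begin{theorem}
\label{th:main}
For every $t\ge4$ there is $\varepsilon_t>0$ such that $h_t(\Delta)\ge(1+\varepsilon_t)\Delta^t$ for all sufficiently large $\Delta$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:limit} it is enough to show that $\val_t(W)>1$. We estimate $\rho$ for three kinds of pairs.

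\begin{claim}
\label{cl:mixed}
If an edge $vv'$ has two special ends, then there is a side such that $\max\{\rho(v,u),\rho(v',u)\}\ge1$ for all main vertices $u$ on this side.
\end{claim}

\begin{proof}
We show that $\rho(v,u)\ge1$ in the three cases below. In each case we count only walks which enter the main part once and then stay in it. A step inside the main part has probability $P(\cdot,\cdot)/S$. We omit these factors $1/S$, and we prove that the resulting sum is at least $(1+\delta_1^2/2)D^{-s}$. This gives
\[
\rho(v,u)\ge(1+\delta_1^2/2)\,\kappa/S^s\ge1,
\]
because $\varepsilon$ is small and $D$ is large. Let $b=(g,\sigma)$.

\begin{itemize}
\item Case 1: $v=x_k(b)$ and $u\in T(b,(0,1-\delta_k])$.

The walk makes $k$ steps down, enters the side $(-1)^{s-k}\sigma$, and after $s-k$ further steps it is on the side $\sigma$. If the label is $j$, then its end has the distribution $\nu_{g,J_j}P^{s-1+j-k}$. The label $j=k$ contributes at least $a_kD^{-s}/(1-\delta_k)$ by Lemma \ref{lem:star}(b). Each label $j>k$ contributes at least $a_jD^{-s}$. So the sum is at least $D^{-s}$ times
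\[
(1-4\eta_k)\Big(\frac{\delta_k}{1-\delta_k}+1-\sum_{i\le k}\delta_i\Big)\ge(1-4\delta_k^3)(1+\delta_k^2-2\delta_k^8)\ge1+\frac{\delta_k^2}2 .
\]

\item Case 2: $v=x_{k+1}(-b)$ with $1\le k<r$, and $u\in T(b,(1-\delta_k,1])$.

The walk makes $r-k$ steps up, the last of which crosses the middle edge of the path. Then it makes $r$ steps down and leaves the path at $x_1((-1)^{k+1}\bar b)$. This takes $j=2r-k\le s$ steps, and after $s-j$ further steps the walk is on the side $\sigma$. Use only the label $j$. The interval $J_j=(0,\delta_k]$ for $\bar g$ describes the same edges as $(1-\delta_k,1]$ for $g$, so the end has the distribution $\nu_{g,(1-\delta_k,1]}P^{s-1}$. By \eqref{eq:step}, Lemma \ref{lem:star}(b) and \eqref{eq:scale}, the sum is at least $D^{-s}$ times
\[
\frac{\eta_{k+1}\cdots\eta_r}{2^r}\cdot\frac1{2r\delta_k}\ge\frac1{r2^{r+1}\delta}\ge2 .
\]

\item Case 3: $v$ is in a group $i\ge1$ of $b$ and $u\in T(b,H_i^c)$, or $v=z_i(b,b')$ and $u\in T(b',H_1\cup H_2)$.

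The first step leads to a main vertex with probability at least $1-(r+6)\theta$. In the edges of type 4, each distribution $\nu^1_{\cdot,J}$ has the coefficient $\frac98|J|$. By Lemma \ref{lem:star}(b) the sum is at least $\frac98(1-(r+6)\theta)D^{-s}$, which is enough.
\end{itemize}

Now we apply Lemma \ref{lem:star}(a). For the edge $x_k(b)x_{k+1}(-b)$, Cases 1 and 2 give the side $\sigma$. For the edge $x_r(b)x_r(\bar b)$, Case 1 gives $T(b,(0,1-\delta])$ and $T(b,(\delta,1])$, whose union is the side $\sigma$. By Cases 1 and 3, every vertex in a group $i\ge0$ of $b$ has $\rho\ge1$ on $T(b,H_i^c)$. Since the intervals $H_i$ are disjoint, this settles the edges between different groups of $b$. For an edge from $z_i(b,b')$ to $y_1(b')$ or $y_2(b')$, Case 3 gives the side of $b'$.
\end{proof}

\begin{claim}
\label{cl:special}
Any two special vertices $v,v'$ satisfy $\rho(v,v')\ge1$.
\end{claim}

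\begin{proof}
Let $v$ be in the group $i_0$ of $b$, and let $v'$ be in the group $i_s$ of $b'$. Since $s\ge3$, there is a sequence of groups $i_0,i_1,\dots,i_s$ with distinct consecutive terms such that $i_1\in\{1,2\}$ and $i_2\in\{3,4\}$. Consider the walks which begin with $v,\ y_{i_1}(b),\ z_{i_2}(b',b)$, then visit the groups $i_3,\dots,i_s$ of $b'$, and end in $v'$.

Recall that $\pi\le2\varepsilon\mu$ on special vertices. So the second step has probability at least $\theta^2/(2N)$, and the last one has probability at least $\theta^2N\mu(v')/2$. Each of the other steps enters the prescribed group with probability at least $\theta^2/2$. Therefore $K^s(v,v')\ge(\theta^2/2)^s\mu(v')$, and $\rho(v,v')\ge(\theta^2/2)^s/(2\varepsilon)\ge1$.
\end{proof}

Put $\beta=2^{-r-2}\eta_rf_r$ and $\kappa'=\kappa\big(1-\frac1{\delta_1D}\big)$, and let
\[
M=\kappa'\,\frac{2S-\varepsilon U+\varepsilon\beta/2}{2S^2}.
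\]

\begin{claim}
\label{cl:main}
We have $M\le1$, and $\rho\big((u,\sigma),(u',(-1)^s\sigma)\big)\ge M$ for all $u,u'\in V(Q)$ and both signs $\sigma$.
\end{claim}

\begin{proof}
The \emph{flow} of a walk of length $s$ is $\pi$ of its first vertex times the product of the probabilities of its steps. Thus the total flow from $x$ to $y$ is $\pi(x)\pi(y)\rho(x,y)$. Since $\pi$ is stationary, the walks which traverse a given edge in a given direction at a given step have total flow equal to the weight of this edge.

All walks together have flow $2S+\varepsilon U$. The walks with a special first vertex have flow $\varepsilon U$, and so do the walks with a special last vertex. Consider the walks which start in some $x_1(b)$, make $r-1$ steps up, cross the middle edge once if $s=2r-1$ and twice if $s=2r$, and then make $r-1$ steps down. Both their ends are special, and by \eqref{eq:step} their flow is at least $\varepsilon\beta$. By inclusion and exclusion, the walks with two main ends have flow at least
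\[
2S-\varepsilon U+\varepsilon\beta .
\]

An \emph{excursion} of such a walk is a subwalk of length at least $2$ whose ends are main and whose inner vertices are special. Suppose that an excursion uses only edges of types 2 and 3. It cannot enter a path at one end and leave it at the other end, because this takes at least $2r+1>s$ steps. Hence it enters and leaves through the same vertex $x_1(b)$. Its length is then $2k$ for some $k\le r$, and between entering and leaving it makes $k-1$ steps up and $k-1$ steps down.

We call a walk with two main ends \emph{good} if it has no excursion, or if it has exactly one, this excursion uses only edges of types 2 and 3, and both its labels are at least $k$, where $2k$ is its length. There are three ways in which a walk can fail to be good.
\begin{itemize}
\item It has at least two excursions. A step from a main vertex leads to a special one with probability at most $\varepsilon$. So these walks have flow at most $2Ss^2\varepsilon^2\le\varepsilon\beta/8$.

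\item It uses an edge of type 4 or 5. These edges have total weight at most $5\varepsilon\theta$. So these walks have flow at most $10s\varepsilon\theta\le\varepsilon\beta/8$.

\item It has an excursion of length $2k$ on edges of types 2 and 3, with a label smaller than $k$. Then $k\ge2$. There are at most $s2^s$ choices for the position of the excursion and for its sequence of steps up and down. Fix them, and fix the labels $j,j'$. The $i$-th step up starts in some $x_l$ with $l\le i$, so it has probability at most $\eta_i$. Thus the flow is at most $\varepsilon a_ja_{j'}f_{k-1}$. The sum over the labels with $\min\{j,j'\}<k$ is at most
\[
4\varepsilon\delta_{k-1}f_{k-1}\le4\varepsilon\delta\eta_rf_r,
\]
by \eqref{eq:scale}. So these walks have flow at most $s2^{s+r+4}\delta\varepsilon\beta\le\varepsilon\beta/4$.
\end{itemize}
Therefore the flow $\Phi$ of the good walks satisfies
\[
2S-\varepsilon U+\varepsilon\beta/2\le\Phi\le2S .
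\]
In particular $M\le1$. Changing all signs is an automorphism of $W$, so the good walks which start on the side $\sigma$ have flow $\Phi/2$. They all end on the side $(-1)^s\sigma$.

Divide these walks into classes. One class consists of the walks without an excursion. The others are given by the position of the excursion, its sequence of steps up and down, and its labels $j,j'$. We show that in every class the pair $u,u'$ receives at least the fraction $\kappa'/n^2$ of the flow.

In the first class this fraction is $P^s(u,u')/n\ge\kappa/n^2$. In any other class, suppose that there are $i$ steps before the excursion and $i'$ steps after it, so that $i+i'=s-2k$. The probabilities of the steps inside a path do not depend on the block, and $P$ is symmetric. Hence the fraction equals
\[
\mathbb{E}\Big[\big(\nu_{g,J_j}P^{j-1+i}\big)(u)\cdot\big(\nu_{g,J_{j'}}P^{j'-1+i'}\big)(u')\Big],
\]
where $g$ is a uniformly random star. By Lemma \ref{lem:star}(c) it is at least
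\[
\Big(1-\frac1{\delta_1D}\Big)\frac{P^{\,s-2k+j+j'}(u,u')}n\ge\frac{\kappa'}{n^2},
\]
because $j+j'\ge2k$.

So the flow from $(u,\sigma)$ to $(u',(-1)^s\sigma)$ is at least $\kappa'\Phi/(2n^2)$. Dividing by $(S/n)^2$ we obtain the claim.
\end{proof}

Now take any two edges of $W$. If each of them has a special end, we use Claim \ref{cl:special}. Otherwise one of them is of type 1, so it has an end on each side. If the other edge has a main end, we use Claim \ref{cl:main}, and if it does not, we use Claim \ref{cl:mixed}. In all cases we find ends with $\rho\ge M$. Thus $M(W)\ge M$, and by \eqref{eq:vol}
\begin{align*}
\val_t(W)&\ge\kappa'\Big(1-\frac{\varepsilon U}{2S}+\frac{\varepsilon\beta}{4S}\Big)\Big(1+\frac{\varepsilon U}{2S}\Big)\\
&\ge\kappa'\Big(1+\frac{\varepsilon\beta}8-(r+4)^2\varepsilon^2\Big).
\end{align*}
The number $\beta$ depends only on $s$ and $\delta$, so the last bracket is greater than $1$ for small $\varepsilon$. This bracket does not depend on $D$, and $\kappa'\to1$ as $D\to\infty$. Hence $\val_t(W)>1$.
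\end{proof}

\section{Final remarks}

\subsection{The size of the limit}
Let $c_t$ be the limit in Theorem \ref{th:limit}. Together with \cite{CCJK} and \cite{KMP}, our results give $1<c_t\le\frac32$ for every $t\ge3$. We do not determine $c_t$ for any $t\ge3$, and we do not improve the bound $c_3\ge\frac{253}{225}$. By Theorem \ref{th:limit}, one weighted graph with a larger value would be enough to improve it.

\subsection{Large diameter}
The number $\varepsilon_t$ given by our proof is very small and decreases quickly with $t$. It would be interesting to know whether $c_t$ tends to $1$ as $t\to\infty$.

\subsection{Distance edge colorings}
The chromatic number of the $t$-th power of $L(G)$ is called the distance-$t$ chromatic index of $G$. For a $t$-complete graph it is equal to the number of edges. So Theorem \ref{th:main} shows that for no $t\ge4$ is this index bounded by $(1+o(1))\Delta^t$.

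\begin{thebibliography}{9}

\bibitem{AIK}
B.~Applebaum, Y.~Ishai, E.~Kushilevitz, Cryptography in $\mathrm{NC}^0$, \emph{SIAM J. Comput.} 36 (2006), 845--888.

\bibitem{Beaver}
D.~Beaver, Efficient multiparty protocols using circuit randomization, in: \emph{Advances in Cryptology, CRYPTO '91}, Lecture Notes in Comput. Sci. 576, Springer, 1992, 420--432.

\bibitem{CCJK}
S.~Cambie, W.~Cames van Batenburg, R.~de Joannis de Verclos, R.~J.~Kang, Maximizing line subgraphs of diameter at most $t$, \emph{SIAM J. Discrete Math.} 36 (2022), 939--950.

\bibitem{CK}
W.~Cames van Batenburg, S.~Korsky, Asymptotically attaining the Moore bound, arXiv:2608.03965 (2026).

\bibitem{CGTT}
F.~R.~K.~Chung, A.~Gy\'arf\'as, Z.~Tuza, W.~T.~Trotter, The maximum number of edges in $2K_2$-free graphs of bounded degree, \emph{Discrete Math.} 81 (1990), 129--135.

\bibitem{Erdos}
P.~Erd\H{o}s, Problems and results in combinatorial analysis and graph theory, \emph{Discrete Math.} 72 (1988), 81--92.

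\bibitem{IK}
Y.~Ishai, E.~Kushilevitz, Randomizing polynomials: a new representation with applications to round-efficient secure computation, in: \emph{Proc. 41st FOCS}, 2000, 294--304.

\bibitem{KMP}
H.~Kumar, B.~Mohar, S.~Pragada, An improved bound for the strong clique index of graphs, arXiv:2607.02698 (2026).

\bibitem{MS}
M.~Miller, J.~\v{S}ir\'a\v{n}, Moore graphs and beyond: a survey of the degree/diameter problem, \emph{Electron. J. Combin.}, Dynamic Survey DS14, 2nd ed., 2013.

\end{thebibliography}

\end{document}
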